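# Efficient Proper Agnostic Learning of Bosonic Gaussian States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that agnostic tomography of pure bosonic Gaussian states is fixed-parameter tractable. From copies of an arbitrary $n$-mode state, our algorithm finds a pure Gaussian state of fidelity at least $\mathrm{OPT}-\varepsilon$ in time
$$\mathrm{poly}(n)\cdot 2^{\mathrm{poly}(1/\varepsilon)}\cdot\widetilde O(\log\log E).$$
Here $\mathrm{OPT}$ is the best fidelity attained by a pure Gaussian state of mean photon number at most $E$. To our knowledge, the best previous bound for general $\mathrm{OPT}$, due to Arulandu, Chen, Chen, Li, and Ma (2026), grows as $n^{\mathrm{poly}(1/\varepsilon)}$. Our algorithm measures one copy at a time, using only Gaussian operations and on/off photodetectors. With collective measurements, $n^4\,\mathrm{poly}(1/\varepsilon)\,\widetilde O(\log\log E)$ copies suffice.

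The proof carries the influence PCA method, which De, Mossel, Nadimpalli, and Neeman used to learn halfspaces, over to Fock space. To handle large squeezing, we show that purity confines the difficult part of the problem to $\mathrm{poly}(1/\varepsilon)$ modes, and that a symplectic spectrum reveals those modes.

## 1 Introduction

Gaussian states are the standard model of quantum light. They include laser light and squeezed light, and a mean vector and a covariance matrix describe them completely. When an unknown state is exactly Gaussian, its tomography is well understood [BMEM25, CFG+26, CGYZ26].

States prepared in a laboratory are seldom exactly Gaussian, and some are non-Gaussian by design. *Agnostic tomography* [GIKL24] makes no assumption about the unknown state and asks for its best approximation in a given class. For an $n$-mode state $\rho$, define
$$F(\psi):=\langle\psi|\rho|\psi\rangle,\qquad \mathrm{OPT}:=\max\{F(\psi):\psi\text{ pure Gaussian with mean photon number}\le E\}.$$
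A *proper* learner must output a pure Gaussian state $\phi$ with $F(\phi)\ge \mathrm{OPT}-\varepsilon$. The energy bound $E$ applies only to the benchmark. In particular, $\rho$ need not have any finite moments.

Arulandu, Chen, Chen, Li, and Ma [ACC+26] recently gave the first algorithms for this problem. One treats the case where $\mathrm{OPT}$ is close to one. The other treats arbitrary $\mathrm{OPT}$ and is polynomial in $n$ for each fixed accuracy; to our knowledge, its dependence $n^{\mathrm{poly}(1/\varepsilon)}$ is the best available. They also proved that time $\mathrm{poly}(n,1/\varepsilon)$ is impossible unless $\mathsf{NP}\subseteq\mathsf{BQP}$. This leaves open whether the exponent of $n$ has to grow with $1/\varepsilon$.

The classical analogue suggests that it does. There one seeks a Gaussian of unknown covariance that explains a small fraction of a data set. The known algorithm has an exponent depending on that fraction [IK22], and statistical query lower bounds for mixtures with a hidden direction indicate that such dependence is inherent [DKS17].

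### 1.1 Our Results

We show that pure quantum states avoid this obstruction.

**Theorem 1 (Proper agnostic learner).** *Let $\varepsilon\in(0,1/2)$ and $E\ge16$. Given copies of any $n$-mode state $\rho$, Algorithm 1 outputs the mean and covariance of a pure Gaussian state $\phi$ that satisfies*
$$F(\phi)\ge\mathrm{OPT}-\varepsilon$$
*with probability at least $2/3$. It uses $n^4\,\mathrm{poly}(1/\varepsilon)\,\widetilde O(\log\log E)+2^{\mathrm{poly}(1/\varepsilon)}$ copies and time $\mathrm{poly}(n)\,2^{\mathrm{poly}(1/\varepsilon)}\,\widetilde O(\log\log E)$. Each copy is measured separately, using Gaussian unitaries, vacuum ancillas, heterodyne detection, and on/off photodetection.*

Classical computation is counted in the real-RAM model with exact eigendecompositions. Each one- or two-mode Gaussian gate and each detector has unit cost. The degrees of all polynomials are universal constants, which we have not tried to optimize.

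By the hardness result of [ACC+26], a superpolynomial dependence of the time on $1/\varepsilon$ is necessary unless $\mathsf{NP}\subseteq\mathsf{BQP}$. The number of copies, however, can be made fully polynomial.

**Corollary 2 (Polynomially many copies).** *If collective measurements are allowed, the fidelity guarantee of Theorem 1 can be achieved with $n^4\,\mathrm{poly}(1/\varepsilon)\,\widetilde O(\log\log E)$ copies.*

Both results give tolerant tests at every threshold $a$. By estimating $F(\phi)$, we distinguish states with $\mathrm{OPT}\ge a$ from states whose fidelity with every pure Gaussian state is at most $a-2\varepsilon$.

### 1.2 Overview of Theorem 1

Our starting point is the halfspace learner of De, Mossel, Nadimpalli, and Neeman [DMNN26]. It smooths the target and forms a second-moment matrix of derivatives whose trace does not depend on the dimension. A few *head* variables are handled by exhaustive search. For the remaining *tail*, a Poincaré inequality shows that only the top eigenspace of the matrix matters. We use both the matrix and the division into head and tail.

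Fix a pure Gaussian state $\psi$ with $F(\psi)\ge\varepsilon$.

**The Bosonic Influence PCA Matrix.** Suppose first that $\psi$ has only $\mathrm{poly}(1/\varepsilon)$ photons on average. Then the damping operator $T_s=e^{-N/s}$, where $N$ counts photons, barely changes $\psi$ for a suitable $s=\mathrm{poly}(1/\varepsilon)$. This operator plays the role of the noise operator, and annihilation operators play the role of derivatives. Gaussian states are exponentials of *quadratic* polynomials, so our matrix records both first and second derivatives. Its trace is at most $s^2$.

Write $\psi\propto e^{Q(\theta)}|0\rangle$, where $\theta$ is the coefficient vector of the quadratic polynomial. The unnormalized overlap with the smoothed target is essentially determined by the projection of $\theta$ onto the top eigenspace. We cannot simply replace $\theta$ by that projection, because doing so may increase the normalizing constant or make it infinite. However, the logarithm of the normalizing constant is convex. We therefore guess the projection and complete it by convex minimization.

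It remains to find a Gaussian change of variables, or *frame*, in which $\psi$ has few photons.

**Step 1: The Head Modes.** Heterodyne samples from $\rho$ overlap with a classical Gaussian distribution determined by $\psi$. A spectral filter estimates the second moment of this distribution, except that it may greatly overestimate it in $\mathrm{poly}(1/\varepsilon)$ unknown directions. These are the hidden directions of the classical lower bound.

We do not need to locate all of them. Purity implies that only $\mathrm{poly}(1/\varepsilon)$ *symplectic* eigenvalues of the estimate are large, and we call the corresponding modes the head. We treat the head by exhaustive search. This reduces a bound $R$ on the second moments of $\psi$ to $\mathrm{poly}(1/\varepsilon)\sqrt R$.

**Step 2: Keeping the List Short.** Step 1 returns a list of frames, and we need about $\log\log E$ iterations. To prevent the list from growing, we test whether $\rho$ has substantial weight on few photons in each frame. By an uncertainty principle, the tests for distant frames are nearly orthogonal. Hence only $O(1/\varepsilon)$ mutually distant frames can pass.

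**Combining the Steps.** Alternating these steps produces $\mathrm{poly}(1/\varepsilon)$ frames, in one of which $\psi$ has $\mathrm{poly}(1/\varepsilon)$ photons. We run influence PCA in each frame and select the best resulting candidate.

### 1.3 Related Work

**Influence PCA.** Gradient second-moment matrices were used for testing and learning in Gaussian space in [DMN21, DKK+24]. The Boolean version, together with the combination of a head and a tail eigenspace, is due to [DMNN26]. Section 3 follows their pattern of smoothing, bounding a trace, and discarding directions of small influence.

**Agnostic Tomography.** Bakshi et al. [BBK+24] learn the closest product state in time $n^{\mathrm{poly}(1/\varepsilon)}$. They also maintain a small cover of good candidates and reduce to few excitations around each one. Bao, Helsen, and Nguyen [BHN26] obtained a product-state learner whose copy complexity has a fixed exponent in $n$. Paul, Zhao, and Dai [PZD26] study the closest Slater determinant. These families are compact, so the difficulty addressed in Section 4 does not arise for them.

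For bosons, the plan of refining a warm start from robust statistics by non-Gaussian measurements is that of [ACC+26]. We do not improve their high-fidelity algorithm. Adaptive unsqueezing in $O(\log\log E)$ rounds comes from the work of Bittel, Mele, Eisert, and Mele on exactly Gaussian inputs [BMEM25]; see also [CGYZ26]. Testers with copy complexity independent of $n$ are known for states that are exactly or nearly Gaussian [BCWW26, YPH+26].

**List Decoding.** Proposition 4(a) is a version of the relative Frobenius norm estimator of Diakonikolas, Kane, Lee, Pensia, and Pittas [DKL+23], which builds on the multifilter of [DKS18]. Proposition 4(b) uses the packing argument for resilient sets of Steinhardt, Charikar, and Valiant [SCV18]. We include proofs because in our setting most of the Gaussian sample may have been deleted.

### 1.4 AI Methodology

This paper was written by a language model. Its proofs have not been refereed or machine-checked.

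## 2 Preliminaries

We write $\|\cdot\|$ for Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius (Hilbert–Schmidt) norm. The $j$th largest singular value of $A$ is $\sigma_j(A)$. The standard facts about Gaussian states recalled below can be found in [Fol89, Ser17].

### 2.1 Gaussian States and Frames

The quadratures $X=(q_1,p_1,\dots,q_n,p_n)$ satisfy $[X_j,X_k]=2i\Omega_{jk}$, where $\Omega=\bigoplus_j\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. We use the symbol $\Omega$ for any number of modes. Set $a_j=(q_j+ip_j)/2$ and $N=\sum_ja_j^\dagger a_j$. A real matrix $S$ is *symplectic* if $S\Omega S^\top=\Omega$, or equivalently $S^\top\Omega S=\Omega$.

A pure Gaussian state $\psi$ is specified by its mean $\mu\in\mathbb R^{2n}$ and its covariance $\Sigma=SS^\top$, with $S$ symplectic. Equivalently, $\Sigma\succ0$ and $\Omega^\top\Sigma\Omega=\Sigma^{-1}$. Every real power of such a matrix is symplectic, and its eigenvalues form pairs $\lambda_j,1/\lambda_j$ with $\lambda_j\ge1$. Define the *photon number* and the *radius* by
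$$\mathrm{ph}(\psi):=\langle\psi|N|\psi\rangle=\frac14\Big(\sum_j\frac{(\lambda_j-1)^2}{\lambda_j}+\|\mu\|^2\Big),\qquad \mathrm{rad}(\psi):=\|\Sigma+\mu\mu^\top\|. \tag{1}$$
It follows that
$$1\le\mathrm{rad}(\psi)\le4\,\mathrm{ph}(\psi)+2. \tag{2}$$

A *frame* is a map $g(x)=Sx+t$ with $S$ symplectic. It is implemented by a Gaussian unitary $U_g$ with $U_g^\dagger XU_g=SX+t$, using $O(n^2)$ gates. The state $\psi^g:=U_g\psi$ has mean $S\mu+t$ and covariance $S\Sigma S^\top$. To run a procedure *in the frame $g$* means to run it on $U_g\rho U_g^\dagger$, with $\psi^g$ in place of $\psi$. This leaves the fidelity unchanged. Any frames returned by the procedure are then composed with $g$.

Heterodyne detection returns $\zeta\in\mathbb C^n$ with density $\pi^{-n}\langle\zeta|\rho|\zeta\rangle$, where $|\zeta\rangle$ is a coherent state. We record it as $x=2(\mathrm{Re}\,\zeta_1,\mathrm{Im}\,\zeta_1,\dots)$. For a Gaussian state, $x\sim\mathcal N(\mu,\Sigma+I)$. If $F(\psi)\ge\tau$, then the Fuchs–van de Graaf inequality shows that the heterodyne distribution $\mathcal D_\rho$ of $\rho$ satisfies
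$$d_{\mathrm{TV}}\big(\mathcal D_\rho,\mathcal N(\mu,\Sigma+I)\big)\le\sqrt{1-\tau}\le1-\tau/2. \tag{3}$$

### 2.2 Symplectic Eigenvalues

For a real matrix $P\succ0$, Williamson's theorem gives a symplectic matrix $S$ with $SPS^\top=\bigoplus_j\nu_j(P)I_2$, where $\nu_1(P)\ge\dots\ge\nu_n(P)$. We call $S$ a *Williamson matrix* of $P$. It can be computed in polynomial time, and $\nu_j(P)=\sigma_{2j-1}(P^{1/2}\Omega P^{1/2})$.

**Lemma 3.** *If $0\prec P\preceq LL^\top$ for a real, possibly rectangular, matrix $L$, then $\nu_j(P)\le\sigma_{2j-1}(L^\top\Omega L)$ for all $j$.*

*Proof.* Let $Y=L^\top(LL^\top)^{-1}P^{1/2}$. Then $\|Y\|\le1$ and $P^{1/2}=LY$. Hence $P^{1/2}\Omega P^{1/2}=Y^\top(L^\top\Omega L)Y$. ∎

### 2.3 Exponential Coordinates and Smoothing

Let $\mathcal P$ be the complex vector space of pairs $\theta=(A,b)$, where $A\in\mathbb C^{n\times n}$ is symmetric and $b\in\mathbb C^n$. Define
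$$Q(\theta):=\frac12\sum_{j,k}A_{jk}a_j^\dagger a_k^\dagger+\sum_jb_ja_j^\dagger=\sum_{1\le|\kappa|\le2}\theta_\kappa Y_\kappa,\qquad Y_\kappa:=\frac{(a^\dagger)^\kappa}{\sqrt{\kappa!}},$$
where $\kappa$ is a multi-index. We use the $\theta_\kappa$ as orthonormal coordinates, so that $\|\theta\|^2=\frac12\|A\|_F^2+\|b\|^2$. For $\|A\|<1$, set
$$e(\theta):=e^{Q(\theta)}|0\rangle,\qquad Z(\theta):=\|e(\theta)\|^2\ge1.$$
Up to phases, the pure Gaussian states are exactly the vectors $e(\theta)/\sqrt{Z(\theta)}$.

Define a real symmetric matrix $B$ and a real vector $c$ by $x^\top Bx=4\,\mathrm{Re}(\bar\zeta^\top A\bar\zeta)$ and $c\cdot x=2\,\mathrm{Re}(b^\top\bar\zeta)$. The eigenvalues of $B$ are $\pm\sigma_j(A)$, and $\|c\|=\|b\|$. We have
$$|\langle\zeta|e(\theta)\rangle|^2=\exp\big(-\tfrac14x^\top(I-B)x+c\cdot x\big).$$
The exponent is real-affine in $\theta$, and $Z$ is the integral of this expression against $dx/(4\pi)^n$. Hölder's inequality therefore shows that **$\log Z$ is convex**. Evaluating the integral and comparing with $\mathcal N(\mu,\Sigma+I)$ gives
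$$\log Z(\theta)=-\frac12\sum_j\log(1-\sigma_j(A)^2)+c^\top(I-B)^{-1}c, \tag{4}$$
$$B=I-2(\Sigma+I)^{-1},\qquad c=(\Sigma+I)^{-1}\mu. \tag{5}$$
The map $\Sigma\mapsto B$ is a bijection from pure covariances to real symmetric matrices with $\|B\|<1$ and $\Omega^\top B\Omega=-B$.

For $s\ge1$, define the smoothing operator $T_s:=e^{-N/s}$. It preserves Gaussian vectors, since $T_se(A,b)=e(e^{-2/s}A,e^{-1/s}b)$. The inequality $(1-e^{-y})^2\le y$ gives $\|\psi-T_s\psi\|^2\le\mathrm{ph}(\psi)/s$. Hence
$$\|\rho^{1/2}T_s\psi\|\ge\sqrt{F(\psi)}-\sqrt{\mathrm{ph}(\psi)/s}. \tag{6}$$
To implement $T_s$, mix each mode with vacuum on a beam splitter of transmissivity $e^{-2/s}$, and place a photodetector on each reflected mode. When no detector clicks, the unnormalized remaining state is $T_s\rho T_s$.

### 2.4 List Decoding a Gaussian Distribution

We need two classical procedures, both proved in Appendix A. The first is fast but may overestimate the second moment in a few directions. The second has a two-sided guarantee and will be used only in low dimension.

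**Proposition 4.** *For $\tau\in(0,1/2)$ there is an integer $K=\mathrm{poly}(1/\tau)$ with the following property. Let $\mathcal D$ be a distribution on $\mathbb R^d$ with $d_{\mathrm{TV}}(\mathcal D,\mathcal N(\mu,C))\le1-\tau/2$, where $C\succ0$, and put $\Gamma=C+\mu\mu^\top$. Each procedure below draws $d^4\,\mathrm{poly}(1/\tau)$ samples, returns at most $10/\tau$ hypotheses, and succeeds with probability at least $0.99$.*

*(a) In time $\mathrm{poly}(d/\tau)$, one can list matrices $P\succ0$, one of which satisfies*
$$\|P^{-1/2}\Gamma P^{-1/2}-I\|_F\le K.$$

*(b) In time $2^{\mathrm{poly}(d/\tau)}$, one can list pairs $(\hat\mu,\hat C)$ with $\hat C\succ0$, one of which satisfies*
$$\hat C\preceq KC,\qquad C+(\mu-\hat\mu)(\mu-\hat\mu)^\top\preceq K\hat C.$$

Here and throughout, bounds on time, copies, and list size hold on every input, whether or not the hypotheses of the accuracy guarantee hold.

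## 3 Influence PCA in Fock Space

This section solves the learning problem when the competitor has few photons.

### 3.1 Definition and Basic Properties

**Definition 5 (Influence PCA matrix).** Let $M_s(\rho)$ be the positive semidefinite matrix on $\mathcal P$ given by
$$\theta^\dagger M_s(\rho)\,\theta:=\|\rho^{1/2}T_sQ(\theta)\|_F^2 .$$
Its entries are $M_s(\rho)_{\kappa\kappa'}=\mathrm{Tr}(T_s\rho T_s\,Y_{\kappa'}Y_\kappa^\dagger)$.

To see the connection with [DMNN26], suppose that $\rho$ is pure with Bargmann function $f$. Then $T_s$ multiplies the degree-$j$ part of $f$ by $e^{-j/s}$, and $a_j$ acts as $\partial_j$. The block indexed by $|\kappa|=1$ is thus the second moment of the gradient of the smoothed function under the complex Gaussian measure.

**Proposition 6 (Trace bound).** *Each $T_sY_\kappa$ extends to a bounded operator, and $\mathrm{Tr}\,M_s(\rho)\le s^2$.*

*Proof.* The sum of $Y_\kappa Y_\kappa^\dagger$ over $|\kappa|=1$ is $N$, and the sum over $|\kappa|=2$ is $N(N-1)/2$. Therefore
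$$\sum_\kappa T_sY_\kappa Y_\kappa^\dagger T_s=\tfrac12N(N+1)e^{-2N/s}\preceq N^2e^{-2N/s}\preceq s^2I.$$
Taking the expectation in $\rho$ bounds the trace. ∎

The following estimator is analyzed in Appendix B.

**Proposition 7 (Matrix estimator).** *Let $\lambda\in(0,1)$. Using $O(n^4s^4/\lambda^2)$ copies and time $\mathrm{poly}(ns/\lambda)$, one can compute a Hermitian matrix $\widehat M$ that satisfies $\|\widehat M-M_s(\rho)\|\le\lambda$ with probability at least $0.99$.*

### 3.2 Directions of Small Influence

The next lemma takes the place of the Poincaré inequality in [DMNN26]. Write $\Psi(\theta):=\rho^{1/2}T_se(\theta)$.

**Lemma 8.** *Let $\theta=(A,b)$ and $\theta'=(A',b')$ satisfy $\|A\|,\|A'\|<1$, and put $v=\theta'-\theta$. Then*
$$\|\Psi(\theta')-\Psi(\theta)\|^2\le\big(v^\dagger M_s(\rho)v\big)\cdot\max\{Z(\theta),Z(\theta')\}.$$

*Proof.* Creation operators commute. In each photon-number sector, $e(\theta+uv)$ is therefore a polynomial in $u$ with derivative $Q(v)e(\theta+uv)$. By convexity, $\|e(\theta+uv)\|^2\le\max\{Z(\theta),Z(\theta')\}$ for $u\in[0,1]$. Since $T_sQ(v)$ is bounded, the identities in the individual sectors give
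$$\Psi(\theta')-\Psi(\theta)=\int_0^1\rho^{1/2}T_sQ(v)\,e(\theta+uv)\,du .$$
The operator norm of $\rho^{1/2}T_sQ(v)$ is at most its Frobenius norm, which is $(v^\dagger M_s(\rho)v)^{1/2}$. ∎

For $r\ge1$, consider the convex body
$$\mathcal K_r:=\{\theta=(A,b):\|\theta\|^2\le4r,\ \|A\|\le1-1/(4r)\}.$$
It contains the ball of radius $1/2$ about the origin.

**Lemma 9.** *The parameter of every pure Gaussian state with $\mathrm{ph}(\psi)\le r$ lies in $\mathcal K_r$. Moreover, $0\le\log Z\le16r^2$ on $\mathcal K_r$.*

*Proof.* By (5), the singular values of $A$ are $(\lambda_j-1)/(\lambda_j+1)$, and $\|b\|\le\|\mu\|$. Since $(\lambda_j+1)^2\ge4\lambda_j$, equation (1) gives $\|\theta\|^2\le4r$. Equation (2) gives $\|A\|\le1-2/(4r+3)\le1-1/(4r)$.

For the second claim, apply $-\log(1-y)\le y/(1-y)$ in (4). This gives $\log Z(\theta)\le\|\theta\|^2/(1-\|A\|)\le16r^2$. ∎

### 3.3 The Common Subspace

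**Theorem 10 (Competitors with few photons).** *Given $r\ge1$ and $\varepsilon\in(0,1/2)$, one can compute a list of $2^{\mathrm{poly}(r/\varepsilon)}$ pure Gaussian states using $n^4\,\mathrm{poly}(r/\varepsilon)$ copies and time $\mathrm{poly}(n)\,2^{\mathrm{poly}(r/\varepsilon)}$. With probability at least $0.99$, for every pure Gaussian $\psi$ with $\mathrm{ph}(\psi)\le r$, the list contains a state $\phi$ with $F(\phi)\ge F(\psi)-\varepsilon/2$.*

*Proof.* Set
$$\xi=\frac\varepsilon{16},\quad s=\frac r{\xi^2},\quad\lambda=\frac{\xi^2}{48r},\quad D=\Big\lceil\frac{s^2}\lambda\Big\rceil,\quad\omega=\frac{18r^2s}\xi,\quad\delta=\frac\xi{2\omega},$$
and write $M=M_s(\rho)$. Compute $\widehat M$ by Proposition 7. Let $V$ be the span of its top $D$ eigenvectors, or all of $\mathcal P$ if $\dim\mathcal P\le D$. Write $\Pi_V$ for the orthogonal projector onto $V$.

Use a cubic grid to form a $\delta$-net of the ball of radius $2\sqrt r$ in $V$. The net has $O(\sqrt{rD}/\delta)^{2D}=2^{\mathrm{poly}(r/\varepsilon)}$ points. For each net point $y$, find $\theta_y\in\mathcal K_r$ that minimizes the convex function
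$$\Phi_y(\theta):=\log Z(\theta)+\omega\|\Pi_V\theta-y\|$$
to additive error $\xi/2$. Add the Gaussian state $\phi_y:=T_se(\theta_y)/\|T_se(\theta_y)\|$ to the list.

The values of $\Phi_y$ on $\mathcal K_r$ lie in $[0,\mathrm{poly}(r/\varepsilon)]$. Its values and subgradients are computable from (4), and a singular value decomposition gives a separation oracle for $\mathcal K_r$. The ellipsoid method [GLS88] therefore performs each minimization in time $\mathrm{poly}(n,\log(r/\varepsilon))$. This proves the complexity bounds.

Now assume $\|\widehat M-M\|\le\lambda$. By Proposition 6, the $(D+1)$st largest eigenvalue of $M$ is at most $\lambda$. That of $\widehat M$ is then at most $2\lambda$, so $v^\dagger Mv\le3\lambda\|v\|^2$ for $v\perp V$. Since $\|M\|\le s^2$, every $v\in\mathcal P$ satisfies
$$(v^\dagger Mv)^{1/2}\le s\|\Pi_Vv\|+\sqrt{3\lambda}\,\|v\|. \tag{7}$$

Let $\theta\in\mathcal K_r$ be the parameter of $\psi$, and choose a net point $y$ within distance $\delta$ of $\Pi_V\theta$. Then
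$$\Phi_y(\theta_y)\le\Phi_y(\theta)+\xi/2\le\log Z(\theta)+\xi.$$
Both terms of $\Phi_y$ are nonnegative. Together with Lemma 9, this gives
$$Z(\theta_y)\le e^\xi Z(\theta),\qquad\|\Pi_V(\theta_y-\theta)\|\le\frac{17r^2}\omega+\delta\le\frac\xi s .$$
Also $\|\theta_y-\theta\|\le4\sqrt r$, so the right side of (7) is at most $2\xi$ for $v=\theta_y-\theta$.

We have $\|T_se(\theta_y)\|\le\sqrt{Z(\theta_y)}\le e^{\xi/2}\sqrt{Z(\theta)}$. Lemma 8 and (6) now yield
$$\sqrt{F(\phi_y)}\ \ge\ \frac{\|\Psi(\theta_y)\|}{e^{\xi/2}\sqrt{Z(\theta)}}\ \ge\ e^{-\xi/2}\|\rho^{1/2}T_s\psi\|-2\xi\ \ge\ \sqrt{F(\psi)}-4\xi .$$
Consequently $F(\phi_y)\ge F(\psi)-8\xi=F(\psi)-\varepsilon/2$. ∎

## 4 Finding a Frame with Few Photons

Throughout this section, $\tau\in(0,1/2)$ is given and $K$ is as in Proposition 4. We fix an unknown pure Gaussian state $\psi$ with $F(\psi)\ge\tau$.

**Theorem 11.** *Suppose $\mathrm{ph}(\psi)\le E$. One can compute $O(\tau^{-2})$ frames such that, with probability at least $0.9$, one of them satisfies $\mathrm{ph}(\psi^g)\le r_*(\tau)$, where $r_*(\tau)=\mathrm{poly}(1/\tau)$. This takes $n^4\,\mathrm{poly}(1/\tau)\,\widetilde O(\log\log E)$ copies and time $\mathrm{poly}(n)\,2^{\mathrm{poly}(1/\tau)}\,\widetilde O(\log\log E)$.*

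### 4.1 The Head Modes

The following lemma is where we get around the classical obstruction. Purity enters its proof twice, through the identity $S^\top\Omega S=\Omega$.

**Lemma 12 (Reducing the radius).** *Given $R\ge\mathrm{rad}(\psi)$, one can list $O(\tau^{-2})$ frames such that, with probability at least $0.98$, one of them satisfies*
$$\mathrm{rad}(\psi^g)\le36K^3\sqrt R.$$
*This takes $n^4\,\mathrm{poly}(1/\tau)$ copies and time $\mathrm{poly}(n)\,2^{\mathrm{poly}(1/\tau)}$.*

*Proof.* Put $k=\min\{n,4K^2+1\}$. Apply Proposition 4(a) to heterodyne samples, which is justified by (3). For each returned matrix $P$, do the following.

1. Set $P'=(P^{-1}+I/(2R))^{-1}$, and move to the frame given by a Williamson matrix of $P'$. Call the first $k$ modes the *head* and the others the *tail*.
2. Draw fresh heterodyne samples in this frame, and apply Proposition 4(b) to their $2k$ head coordinates.
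3. For each returned pair $(\hat\mu,\hat C)$, let $\hat S$ be a Williamson matrix of $\hat C$. Apply $x\mapsto\hat S(x-\hat\mu)$ to the head, and output the resulting frame.

The complexity bounds follow from $k\le\mathrm{poly}(1/\tau)$. We analyze the branch on which both hypotheses are correct. Such a branch exists with probability at least $0.98$.

*The tail.* Let $\Gamma=\Sigma+I+\mu\mu^\top$. We have $\Gamma\preceq2KP$ and $\Gamma\preceq2RI$. Inverting and adding these inequalities gives $2\Gamma^{-1}\succeq(2KP')^{-1}$. Thus
$$\Gamma\preceq4KP',\qquad P'\preceq P,\qquad\nu_1(P')\le\|P'\|\le2R. \tag{8}$$

Suppose the tail is nonempty. At most $4K^2$ eigenvalues of $P^{-1/2}\Gamma P^{-1/2}$ are below $1/2$. If $\Pi$ projects onto their eigenvectors, then $P\preceq2\Gamma+P^{1/2}\Pi P^{1/2}$. Write $\Sigma=SS^\top$ with $S$ symplectic. We obtain
$$P'\preceq LL^\top,\qquad L=\begin{pmatrix}\sqrt2S&\sqrt2I&W\end{pmatrix},$$
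where $WW^\top=2\mu\mu^\top+P^{1/2}\Pi P^{1/2}$ and $W$ has $k$ columns.

The entries of $L^\top\Omega L$ that involve $W$ form a matrix of rank at most $2k$. The remaining block is
$$2\begin{pmatrix}\Omega&S^\top\Omega\\\Omega S&\Omega\end{pmatrix},$$
whose norm is at most $2(1+\|S\|)\le4\sqrt R$. Lemma 3 therefore gives $\nu_{k+1}(P')\le4\sqrt R$.

Let $(\mu',\Sigma')$ describe $\psi$ in the frame of step 1. Subscripts $\mathrm{hd}$ and $\mathrm{tl}$ denote the head and tail blocks. By (8) and the bound on $\nu_{k+1}(P')$,
$$\|\Sigma'\|\le8KR,\qquad\|(\Sigma'+\mu'\mu'^\top)_{\mathrm{tl}}\|\le16K\sqrt R. \tag{9}$$

*The head.* Write $\Sigma'=S'S'^\top$ with $S'$ symplectic. Let $S_1$ and $S_2$ consist of the head rows and the tail rows of $S'$. Then
$$S_1^\top\Omega S_1+S_2^\top\Omega S_2=\Omega,$$
so (9) gives $\|S_1^\top\Omega S_1\|\le1+\|S_2\|^2\le1+16K\sqrt R$.

The head coordinates of the heterodyne distribution of $\psi$ have covariance $C=S_1S_1^\top+I$. Lemma 3 with $L=(S_1\ \ I)$ gives
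$$\nu_1(C)\le1+16K\sqrt R+\|S_1\|\le1+16K\sqrt R+\sqrt{8KR}\le20K\sqrt R.$$
Since $\hat C\preceq KC$, another application of Lemma 3 gives $\nu_1(\hat C)\le20K^2\sqrt R$.

After step 3, the second-moment matrix of the head is
$$\hat S\big(\Sigma'_{\mathrm{hd}}+(\mu'_{\mathrm{hd}}-\hat\mu)(\mu'_{\mathrm{hd}}-\hat\mu)^\top\big)\hat S^\top\preceq K\hat S\hat C\hat S^\top\preceq20K^3\sqrt R\,I.$$
The tail block is unchanged. The norm of a positive semidefinite matrix is at most the sum of the norms of its two diagonal blocks. The final radius is therefore at most $(20K^3+16K)\sqrt R$. ∎

### 4.2 From Radius to Photon Number

A state of bounded radius can still have $\Omega(n)$ photons. One more round of list decoding removes the dependence on $n$.

**Lemma 13.** *Given $R\ge\mathrm{rad}(\psi)$, one can list $O(1/\tau)$ frames such that, with probability at least $0.99$, one of them satisfies $\mathrm{ph}(\psi^g)\le17K^2R^6$. This takes $n^4\,\mathrm{poly}(1/\tau)$ copies and time $\mathrm{poly}(n/\tau)$.*

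*Proof.* Apply Proposition 4(a) to heterodyne samples. For each returned $P$, set $B_0=I-2P^{-1}$. Form $(B_0-\Omega^\top B_0\Omega)/2$ and clip its eigenvalues to $[-\frac{R-1}{R+1},\frac{R-1}{R+1}]$. Call the result $\hat B$.

Clipping is an odd function, so $\Omega^\top\hat B\Omega=-\hat B$. Hence $\hat\Sigma:=2(I-\hat B)^{-1}-I$ is a pure covariance, with eigenvalues in $[1/R,R]$. Output the frame $x\mapsto\hat\Sigma^{-1/2}x$.

Consider a correct hypothesis $P$ for $\Gamma=\Sigma+I+\mu\mu^\top$. The matrices $\Gamma^{1/2}P^{-1}\Gamma^{1/2}$ and $P^{-1/2}\Gamma P^{-1/2}$ have the same eigenvalues. Since $\Gamma\succeq I$, it follows that $\|P^{-1}-\Gamma^{-1}\|_F\le K$. The matrix $(\Sigma+I)^{-1}-\Gamma^{-1}$ has rank and norm at most one. With $B$ as in (5), we conclude that $\|B_0-B\|_F\le2K+2\le4K$.

Both operations used to form $\hat B$ are Frobenius projections onto convex sets containing $B$. Thus $\|\hat B-B\|_F\le4K$. Since $(I-B)^{-1}$ and $(I-\hat B)^{-1}$ have norm at most $R$,
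$$\|\Sigma-\hat\Sigma\|_F=2\|(I-B)^{-1}(B-\hat B)(I-\hat B)^{-1}\|_F\le8KR^2.$$
In the output frame, the parameters of $\psi$ therefore satisfy $\|\Sigma'-I\|_F\le8KR^3$ and $\|\mu'\|^2\le R^2$. Equation (1) gives
$$4\,\mathrm{ph}(\psi^g)\le\|\Sigma'-I\|_F^2+\|\mu'\|^2\le65K^2R^6. \qquad ∎$$

### 4.3 Pruning the List

We first show that the smoothing operators of distant frames are nearly orthogonal. The bound does not depend on $n$.

**Lemma 14.** *Let $s\ge1$, $\delta\in(0,1)$, and $\Lambda=54s^{3/2}\delta^{-3}$. If $g(x)=Sx+t$ satisfies $\max\{\|S\|,\|t\|\}>\Lambda$, then $\|T_sU_gT_s\|\le\delta$.*

*Proof.* For a real unit vector $u$, we can write $u\cdot X=a+a^\dagger$, where $a$ is the annihilation operator of a single mode and $a^\dagger a\preceq N$. Hence $(u\cdot X)^2\preceq4N+2$ as quadratic forms.

Put $h(y)=(1+y^2/s)^{-1/2}$ and $W_u=h(u\cdot X)^{-1}T_s$. Then
$$\|W_u\|^2\le\sup_{j\ge0}e^{-2j/s}\Big(1+\frac{4j+2}s\Big)\le3 .$$
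For unit vectors $u,v$, substitute $T_s=W_u^\dagger h(u\cdot X)$ on the left and $T_s=h(v\cdot X)W_v$ on the right. This gives
$$\|T_sU_gT_s\|\le3\,\big\|h\big(u\cdot(SX+t)\big)\,h(v\cdot X)\big\|. \tag{10}$$

Suppose first that $\|S\|\ge9s/\delta^2$. Choose $u,v$ with $u^\top S\Omega v=\|S\|$. The two observables in (10) then have commutator $2i\|S\|$. After a Gaussian change of variables, they are a scaled position and momentum of one mode. The Hilbert–Schmidt norm of the product on that mode is
$$\frac{\|h\|_{L^2}^2}{\sqrt{4\pi\|S\|}}=\frac{\pi\sqrt s}{\sqrt{4\pi\|S\|}}\le\sqrt{\frac s{\|S\|}}.$$
Thus (10) is at most $\delta$.

Otherwise $1\le\|S\|<9s/\delta^2\le\Lambda$, and so $\|t\|>\Lambda$. Choose $u=t/\|t\|$ and $v=S^\top u/\|S^\top u\|$. The two observables now commute, and their values are $\|S^\top u\|y+\|t\|$ and $y$ for $y\in\mathbb R$. At least one of these has absolute value at least $\|t\|/(2\|S\|)$. Since $h(y)\le\min\{1,\sqrt s/|y|\}$, the right side of (10) is at most $6\|S\|\sqrt s/\|t\|\le\delta$. ∎

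**Lemma 15 (Pruning).** *Let $r\ge1$ and $\beta\in(0,1/2)$. Suppose we are given $L$ frames, one of which satisfies $\mathrm{ph}(\psi^g)\le r$. One can select at most $16/\tau$ of them so that, with probability at least $1-\beta$, a selected frame $g'$ satisfies*
$$\mathrm{rad}(\psi^{g'})\le C_0r^4\tau^{-9},$$
*where $C_0$ is universal. This takes $O(L\tau^{-2}\log(L/\beta))$ copies, and time $\mathrm{poly}(n)$ times this number.*

*Proof.* Put $s=4r/\tau$ and $\delta=\tau/16$, and let $\Lambda$ be as in Lemma 14. For each frame, let $A_g=T_sU_g$. Estimate the no-click probability $p_g=\mathrm{Tr}(\rho A_g^\dagger A_g)$ to within $\tau/16$. By Hoeffding's inequality, all estimates are accurate with probability at least $1-\beta$, and we assume this event.

Discard each frame whose estimate is below $3\tau/16$. Scan the remaining frames in order. Select $g$ unless some previously selected $g'$ has $g'\circ g^{-1}(x)=Sx+t$ with $\|S\|,\|t\|\le\Lambda$. If the number of selected frames exceeds $16/\tau$, stop and return the empty list.

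We first show that this last event does not occur. Suppose $\ell$ frames have been selected. Each has $p_g\ge\tau/8$. By Lemma 14, distinct selected frames satisfy $\|A_{g'}A_g^\dagger\|\le\delta$. The operator $\sum_gA_g^\dagger A_g$ has the same norm as the block matrix $(A_{g'}A_g^\dagger)_{g',g}$. Hence
$$\frac{\ell\tau}8\le\sum_gp_g\le\Big\|\sum_gA_g^\dagger A_g\Big\|\le1+\frac{\ell\tau}{16},$$
and so $\ell\le16/\tau$.

Now let $g$ satisfy $\mathrm{ph}(\psi^g)\le r$. Applying (6) in this frame gives
$$p_g=\|\rho^{1/2}U_g^\dagger T_s\|_F^2\ge\|\rho^{1/2}U_g^\dagger T_s\psi^g\|^2\ge\tau/4,$$
so $g$ survives the test. Some selected $g'$, possibly $g$ itself, therefore has $g'\circ g^{-1}(x)=Sx+t$ with $\|S\|,\|t\|\le\Lambda$. By (2),
$$\mathrm{rad}(\psi^{g'})\le2\|S\|^2\,\mathrm{rad}(\psi^g)+2\|t\|^2\le2\Lambda^2(4r+3)=O(r^4\tau^{-9}). \qquad ∎$$

### 4.4 Proof of Theorem 11

Pruning raises the radius to a fixed power. We compensate by applying Lemma 12 several times between prunings.

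We maintain a list of at most $16/\tau$ frames and a number $R$, such that some listed frame has $\mathrm{rad}(\psi^g)\le R$. By (2), we may start with the identity frame and $R_0=4E+2$. Let $J=\lceil\log_2\log_2R_0\rceil$. Each of $J$ rounds consists of three steps.

1. Apply Lemma 12 in every listed frame, then in every resulting frame, and so on for six levels. At each level, update the radius bound as in that lemma. The final bound is at most $R'=(36K^3)^2R^{1/64}$.
2. Apply Lemma 13 with bound $R'$ in every resulting frame. The photon bound is $r=17K^2R'^6$.
3. Perform steps 1 and 2 independently $\lceil\log_2(100J)\rceil$ times in total. Apply Lemma 15 to the union of the lists, with $\beta=1/(100J)$.

Only one branch needs to be correct. A single execution of steps 1 and 2 therefore succeeds with probability at least $1-6(0.02)-0.01>1/2$. Conditional on the previous rounds, a round fails with probability at most $2/(100J)$.

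After a successful round, the radius bound is
$$C_0r^4\tau^{-9}\le K_1R^{24/64}\le K_1\sqrt R$$
for some $K_1=\mathrm{poly}(1/\tau)$. After $J$ rounds it is at most $K_1^2R_0^{2^{-J}}\le2K_1^2$. A final application of Lemma 13 in each frame gives $O(\tau^{-2})$ frames, one of which has photon number at most
$$r_*(\tau):=17K^2(2K_1^2)^6.$$
The total failure probability is at most $0.03$.

Each round handles $\mathrm{poly}(1/\tau)\log J$ frames. Summing the costs in Lemmas 12, 13, and 15 gives $n^4\,\mathrm{poly}(1/\tau)\,J\log^2J$ copies and time $\mathrm{poly}(n)\,2^{\mathrm{poly}(1/\tau)}J\log^2J$. ∎

## 5 Proper Agnostic Learning

> **Algorithm 1: Proper agnostic learner**
>
> **Inputs:** Copies of $\rho$, an accuracy $\varepsilon$, and an energy bound $E$.
>
> **Output:** A pure Gaussian state.
>
> 1. Run the procedure of Theorem 11 with $\tau=\varepsilon$.
> 2. In each returned frame $g$, run the procedure of Theorem 10 with $r=r_*(\varepsilon)$. Transform the resulting states back by $U_g^\dagger$. Let $\mathcal L$ consist of all these states and the vacuum.
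> 3. Estimate $F(\phi)$ to within $\varepsilon/4$ for every $\phi\in\mathcal L$. To do so, apply a Gaussian unitary taking $\phi$ to the vacuum and record how often no photodetector clicks.
> 4. Output a state with the largest estimate.

### 5.1 Proof of Theorem 1

If $\mathrm{OPT}<\varepsilon$, every output is correct. Otherwise, let $\psi$ attain $\mathrm{OPT}$. Such a state exists because the energy bound defines a compact set of parameters.

With probability at least $0.9$, step 1 returns a frame with $\mathrm{ph}(\psi^g)\le r_*(\varepsilon)$. With conditional probability at least $0.99$, step 2 in that frame contributes a candidate of fidelity at least $\mathrm{OPT}-\varepsilon/2$. Using $O(\varepsilon^{-2}\log(2|\mathcal L|))$ copies per candidate, all estimates in step 3 are accurate with probability at least $0.99$. On these events, the output has fidelity at least $\mathrm{OPT}-\varepsilon$. The overall success probability exceeds $2/3$.

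Since $r_*(\varepsilon)=\mathrm{poly}(1/\varepsilon)$, we have $|\mathcal L|\le2^{\mathrm{poly}(1/\varepsilon)}$. Step 2 uses $n^4\,\mathrm{poly}(1/\varepsilon)$ copies, and step 3 uses $2^{\mathrm{poly}(1/\varepsilon)}$ copies. Both take time $\mathrm{poly}(n)\,2^{\mathrm{poly}(1/\varepsilon)}$. Adding the cost of Theorem 11 gives the stated bounds. ∎

### 5.2 Proof of Corollary 2

We use the threshold search theorem of Bădescu and O'Donnell [BO24]. Its inputs are operators $0\preceq A_1,\dots,A_L\preceq I$ on a finite-dimensional space, a threshold $a\in[0,1]$, and parameters $\eta,\beta\in(0,1/2)$. With probability at least $1-\beta$, it either returns $j$ with $\mathrm{Tr}(\rho A_j)>a-\eta$, or correctly reports that $\mathrm{Tr}(\rho A_j)\le a$ for all $j$. It uses
$$O\big(\eta^{-2}(\log^2L+\log(1/\beta))\log(1/\beta)\big)$$
copies of $\rho$.

Take the $A_j$ to be the projectors onto the states in $\mathcal L$. To make the space finite-dimensional, measure whether each copy lies in the span of $\mathcal L$, and replace it by an orthogonal flag state if it does not. This preserves every $\mathrm{Tr}(\rho A_j)$.

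Replace steps 3 and 4 of Algorithm 1 as follows. Run threshold search with $\eta=\varepsilon/4$ and $\beta=\varepsilon/500$ for every multiple $a$ of $\varepsilon/4$ in $[0,1]$. Output the candidate returned at the largest threshold that returns one, or the vacuum if none does.

With probability at least $0.99$, all calls are correct. Every threshold below $\max_{\phi\in\mathcal L}F(\phi)$ then returns a candidate, so the output is within $\varepsilon/2$ of this maximum. Since $\log|\mathcal L|\le\mathrm{poly}(1/\varepsilon)$, the selection uses only $\mathrm{poly}(1/\varepsilon)$ copies. ∎

## Appendix A: Proof of Proposition 4

Write $G=\mathcal N(\mu,C)$, and set
$$\alpha=1/\lceil4/\tau\rceil,\qquad\beta=\alpha^2/4,\qquad\gamma=\beta^3/128.$$
Note that $2/\alpha\le10/\tau$. Draw $x_1,\dots,x_m$ from $\mathcal D$, where $m=\Theta(d^4+d/\beta^2)$ is a multiple of $1/\alpha$ and the implicit constant is sufficiently large. We take $K$ to be an integer exceeding the bounds obtained in both A.2 and A.3.

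### A.1 The Inliers

**Lemma 16.** *With probability at least $0.99$, there is a set $\mathcal I\subseteq[m]$ of size $\alpha m$ with the following properties.*

1. *Every polynomial $p$ of degree at most two satisfies $\frac1m\sum_{i\in\mathcal I}p(x_i)^2\le2\,\mathbb E_G[p^2]$.*
2. *For every affine function $\ell$ and all weights $w_i\in[0,1]$ with $\sum_{i\in\mathcal I}w_i\ge\beta m$, we have $\frac1m\sum_{i\in\mathcal I}w_i\ell(x_i)^2\ge\gamma\,\mathbb E_G[\ell^2]$.*

*Proof.* Couple each $x_i$ with $z_i\sim G$, independently across $i$, so that $\Pr[x_i=z_i]\ge\tau/2\ge2\alpha$. By a Chernoff bound, at least $\alpha m$ pairs agree with probability at least $0.999$. Choose $\mathcal I$ among these indices.

For the first property, take an orthonormal basis under $G$ of the polynomials of degree at most two. It has $O(d^2)$ elements. By Gaussian hypercontractivity, each has fourth moment at most $81$. The empirical Gram matrix on $z_1,\dots,z_m$ therefore has expected squared Frobenius distance $O(d^4/m)$ from the identity. By Markov's inequality, its norm is at most $2$ with probability at least $0.999$.

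For the second property, let $Y$ be a real Gaussian variable with $\mathbb E[Y^2]=1$. We claim that $\Pr[|Y|<u]\le2u$ for $u\le1/4$. If its standard deviation is at least $1/2$, its density is at most one everywhere. Otherwise, its mean is at distance at least $1/2$ from $[-u,u]$, and its density on this interval is at most $2/\sqrt{2\pi e}<1$.

Take $u=\beta/8$. Slabs in $\mathbb R^d$ have VC dimension $O(d)$. By uniform convergence, with probability at least $0.999$, every affine $\ell$ has at most $\beta m/2$ indices with $\ell(z_i)^2<(\beta^2/64)\,\mathbb E_G[\ell^2]$. The other indices in $\mathcal I$ carry weight at least $\beta m/2$, which proves the second property. ∎

We assume this event from now on and call the indices in $\mathcal I$ *inliers*.

### A.2 The Spectral Procedure

Set
$$\sigma=2/\gamma,\qquad\eta=\alpha^2/64,\qquad\Delta=\sigma/\sqrt\eta,\qquad W=2\Delta/\eta,\qquad\Theta=80W^2/\alpha^2 .$$
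Given weights $w\in[0,1]^m$, the *mass* of a set of indices is the sum of its weights divided by $m$. We write $\mathbb E_w$ and $\mathrm{Var}_w$ for the mean and variance under the normalized weights. Starting from $w\equiv1$, process each weight vector as follows.

1. Let $P=\mathbb E_w[xx^\top]$. Discard $w$ if its total mass is below $\alpha/2$ or if $P$ is singular.
2. Among symmetric $A$ with $\|A\|_F=1$, maximize the weighted variance of the scores $y_i=x_i^\top P^{-1/2}AP^{-1/2}x_i$. This is an eigenvalue computation. If the maximum is at most $\Theta$, output $P$ and stop processing $w$.
3. Otherwise, let $a$ be the least score for which $\{i:y_i\le a\}$ has mass at least $\alpha/8$. Let $b$ be the greatest score for which $\{i:y_i\ge b\}$ has mass at least $\alpha/8$.
4. (*Split.*) If $b-a>W$, then $[a,b]$ contains $1/\eta$ disjoint open intervals of length $2\Delta$. Choose one of mass at most $\eta$, and let $u$ be its midpoint. Process separately the restrictions of $w$ to $\{y_i\le u\}$ and to $\{y_i>u\}$.
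5. (*Trim.*) If $b-a\le W$, multiply each positive $w_i$ by $1-(y_i-a)^2/\max_{j:w_j>0}(y_j-a)^2$, and process the result.

Each split partitions the support, and each trim removes a point from it. There are therefore $O(m)$ steps in total. The outputs come from weights with disjoint supports and mass at least $\alpha/2$, so there are at most $2/\alpha$ outputs.

Call $w$ *good* if its inlier mass is at least $\alpha/2$. For good $w$, Lemma 16 gives $P\succeq\gamma\Gamma$, so $w$ is not discarded. For any symmetric $A'$,
$$\mathrm{Var}_G(x^\top A'x)=2\,\mathrm{Tr}(A'CA'C)+4\mu^\top A'CA'\mu\le2\|\Gamma^{1/2}A'\Gamma^{1/2}\|_F^2 .$$
Apply this with $A'=P^{-1/2}AP^{-1/2}$, and put $c_A=\mathrm{Tr}(AP^{-1/2}\Gamma P^{-1/2})$. By Lemma 16, the scores of every symmetric $A$ with $\|A\|_F=1$ satisfy
$$\frac1m\sum_{i\in\mathcal I}(y_i-c_A)^2\le\frac4{\gamma^2}=\sigma^2. \tag{11}$$
In particular, the inliers with $|y_i-c_A|\ge\Delta$ have mass at most $\eta$.

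Follow the branch that takes the side containing $c_A$ at every split. We bound the inlier mass lost on this branch while its weights are good.

An inlier lost in a split either lies in the chosen interval or has $|y_i-c_A|\ge\Delta$. A split therefore loses inlier mass at most $2\eta$. It also removes total mass at least $\alpha/8$, so the branch has at most $8/\alpha$ splits. Their combined inlier loss is at most $16\eta/\alpha=\alpha/4$.

In a trim, the inliers with $|y_i-c_A|<\Delta$ have mass more than $\alpha/4$, while the scores outside $[a,b]$ have mass less than $\alpha/4$. Hence $|c_A-a|\le W+\Delta$. It follows that
$$\frac1m\sum_{i\in\mathcal I}w_i(y_i-a)^2\le2\sigma^2+2(W+\Delta)^2\le10W^2,\qquad\frac1m\sum_{i=1}^mw_i(y_i-a)^2\ge\frac{\alpha\Theta}2 .$$
Inliers thus account for at most a fraction $20W^2/(\alpha\Theta)=\alpha/4$ of the mass removed. All trims together lose inlier mass at most $\alpha/4$.

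The initial inlier mass is $\alpha$. By induction, the branch stays good and ends with an output $P$. At that point, for every symmetric $A$ with $\|A\|_F=1$, the scores have weighted mean $\mathrm{Tr}A$ and variance at most $\Theta$. Together with (11), this gives
$$\frac\alpha2(c_A-\mathrm{Tr}A)^2\le\frac2m\sum_{i\in\mathcal I}w_i\big[(y_i-c_A)^2+(y_i-\mathrm{Tr}A)^2\big]\le2\sigma^2+2\Theta .$$
Maximizing over $A$ yields $\|P^{-1/2}\Gamma P^{-1/2}-I\|_F\le\sqrt{8\Theta/\alpha}=\mathrm{poly}(1/\tau)$. This proves part (a).

### A.3 The Exhaustive Procedure

Let $\tilde x_i=(1,x_i)$. For $J\subseteq[m]$, put $H_J=\frac1m\sum_{i\in J}\tilde x_i\tilde x_i^\top$. Call a set $J$ of size $\alpha m$ *spread* if $H_J\succ0$ and
$$H_{J'}\succeq(\gamma/2)H_J\qquad\text{for every }J'\subseteq J\text{ with }|J'|\ge\beta m.$$
Lemma 16 shows that $\mathcal I$ is spread.

By enumeration, in time $4^m\,\mathrm{poly}(m)$, find a maximal family of spread sets whose pairwise intersections have size less than $\beta m$. Output the empirical mean $\hat\mu$ and covariance $\hat C$ of each member. The family has fewer than $2/\alpha$ members, since $2/\alpha$ such sets would cover at least $2m-(2/\alpha^2)\beta m>m$ indices.

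By maximality, some member $J$ satisfies $|J\cap\mathcal I|\ge\beta m$. Let $H=\mathbb E_G[\tilde x\tilde x^\top]$. Then
$$\gamma H\preceq H_{J\cap\mathcal I}\preceq H_J\preceq\frac2\gamma H_{J\cap\mathcal I}\preceq\frac4\gamma H.$$
For every affine $\ell$, the average of $\ell^2$ over $J$ is therefore within a factor $4/(\alpha\gamma)$ of $\mathbb E_G[\ell^2]$.

Taking $\ell(x)=v\cdot(x-\mu)$ gives $\hat C\preceq KC$. Taking $\ell(x)=v\cdot(x-\hat\mu)$ gives $C+(\mu-\hat\mu)(\mu-\hat\mu)^\top\preceq K\hat C$. This proves part (b). ∎

## Appendix B: Estimating the Influence PCA Matrix

*Proof of Proposition 7.* Apply the implementation of $T_s$ from Section 2.3 to a copy of $\rho$. If no detector clicks, heterodyne the remaining modes. On this event, the outcome $\zeta$ has subnormalized density $\pi^{-n}\langle\zeta|\rho_s|\zeta\rangle$, where $\rho_s=T_s\rho T_s$. Thus, for multi-indices $\iota,\iota'$,
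$$\mathbb E\big[\mathbf 1\{\text{no click}\}\,\zeta^\iota\bar\zeta^{\iota'}\big]=\mathrm{Tr}\big(\rho_s\,a^\iota(a^\dagger)^{\iota'}\big).$$

The commutation relations express $Y_{\kappa'}Y_\kappa^\dagger$ as a combination of $O(1)$ operators $a^\iota(a^\dagger)^{\iota'}$ of degree at most four, with bounded coefficients. Each entry of $M_s(\rho)$ therefore has an unbiased estimator $\mathbf 1\{\text{no click}\}\,p_{\kappa\kappa'}(\zeta,\bar\zeta)$. Here $p_{\kappa\kappa'}$ is an explicit polynomial of degree at most four, with bounded coefficients, involving at most four modes.

For every mode $j$,
$$\mathbb E\big[\mathbf 1\{\text{no click}\}\,|\zeta_j|^8\big]\le\mathrm{Tr}\big(\rho_s(N+4)^4\big)\le\sup_{y\ge0}(y+4)^4e^{-2y/s}=O(s^4).$$
Each estimator thus has second moment $O(s^4)$, with no moment assumption on $\rho$.

Average these estimators over $m$ copies, using the same outcomes for all $O(n^4)$ entries, and let $\widehat M$ be the Hermitian part of the result. Then
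$$\mathbb E\|\widehat M-M_s(\rho)\|_F^2=O(n^4s^4/m).$$
For a sufficiently large $m=O(n^4s^4/\lambda^2)$, Markov's inequality gives $\|\widehat M-M_s(\rho)\|\le\lambda$ with probability at least $0.99$. Each outcome is processed in time $O(n^4)$. ∎
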